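\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Emin}{E_{\min}}
\newcommand{\Emax}{E_{\max}}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{center}
{\bf\Large The price of causality in teaching and learning}

\vspace{.2in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In the social learning model of Jog and Loh, a teacher receives $n$ noisy observations of a bit while transmitting to a student over a second noisy channel. Ling and Scarlett showed that, for symmetric channels, the best learning rate is that of the worse channel. We determine the order of the next term. Define the price of causality as the logarithm of the ratio between the optimal error probability and the error probability of the worse channel alone. For binary symmetric channels with teacher noise $p$ and student noise $q$, we prove that the price is of order $\min\{n^{1/5},(q-p)^{-1/2}\}$ when $p\le q$, and of order $\min\{n^{1/5},(p-q)^{-1/4}\}$ when $p\ge q$. The bounds are uniform in $n$, and in $p,q$ bounded away from $0$ and $1/2$. If $p=q$ and the teacher does not know $n$, the optimal growth of the price is instead $n^{(\sqrt{17}-3)/4}$. The results extend to all binary-input symmetric channels with bounded likelihood ratios.
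\end{abstract}

\section{Introduction}

An agent who passes on information while still collecting it must speak before knowing what the evidence will eventually say. How much does this cost the listener? Jog and Loh~\cite{JL}, and independently Huleihel, Polyanskiy, and Shayevitz~\cite{HPS}, isolated this question in a model with two agents. A teacher repeatedly observes an unknown bit through a binary symmetric channel with parameter $p$. After each observation he sends one bit to a student through a binary symmetric channel with parameter $q$. After $n$ rounds, the student guesses the bit.

The main theorems of~\cite{JL} give the exponential decay rate of the student's error probability for several natural strategies. Jog and Loh conjectured that no causal teacher attains the rate $E=D(1/2\|\max(p,q))$ of a teacher who sees all his observations in advance. Ling and Scarlett~\cite{LS21} disproved this. With the best choice of block length, their bound on the error probability is $\exp(-nE+O(\sqrt{n\log n}))$. The lower bound from data processing is of order $n^{-1/2}e^{-nE}$. These bounds leave open whether causality costs a bounded factor, a polynomial factor, or much more.

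In this paper, we answer this question with matching bounds over all strategies. For fixed $p\neq q$, the optimal error probability is of order $n^{-1/2}e^{-nE}$. For $p=q$ and large $n$, it lies between
\[
\exp(-nE+cn^{1/5})\qquad\text{and}\qquad\exp(-nE+Cn^{1/5})
\]
for positive constants $c$ and $C$. Thus the penalty anticipated in~\cite{JL} exists, at a smaller scale. We also determine the whole transition between these two behaviors, which is not symmetric in $p$ and $q$, and the further cost of not knowing $n$.

Here is an informal account of the exponent $1/5$. The difficult observation sequences are those along which the teacher's log-likelihood ratio is a random walk without drift. To lose only a factor $e^{O(h)}$, he must keep the student informed of this walk to within $O(h)$. Doing so takes about one bit every $h^2$ steps. We show that each such bit costs a constant factor, as long as it is sent within a window of length about $\sqrt{nh}$. Balancing $h$ against $\sqrt{nh}/h^2$ gives $h=n^{1/5}$.

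Section~\ref{sec:model} describes the model, the results, and earlier work. Section~\ref{sec:tech} develops the main tools. Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:upper} constructs a teacher who matches it. Section~\ref{sec:anytime} treats teachers who do not know $n$, and Section~\ref{sec:end} lists open problems.

\medskip\noindent
\textbf{Notation:} Logarithms are natural, $D(\cdot\|\cdot)$ is the Kullback--Leibler divergence, and $Y^t=(Y_1,\dots,Y_t)$. We write $\wedge$ and $\vee$ for minimum and maximum. The letters $c$ and $C$ denote positive constants that depend only on the parameter $\eta$ introduced below. They may change from line to line unless they carry a subscript. We write $f\asymp g$ if $cg\le f\le Cg$.

\section{Problem statement and related work}
\label{sec:model}

A channel $W$ is a pair $(W_+,W_-)$ of distributions with full support on a finite set, indexed by the inputs $\pm1$. It is \emph{symmetric} if some involution of that set exchanges $W_+$ and $W_-$. Define
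\[
\ell_W=\frac12\log\frac{W_+}{W_-},\qquad
E_W=-\log\sum_y\sqrt{W_+(y)W_-(y)},\qquad
W_0=e^{E_W}\sqrt{W_+W_-}.
\]
Then $W_0$ is a distribution, and
\begin{equation}\label{eq:tilt}
W_\pm(y)=W_0(y)\,e^{\pm\ell_W(y)-E_W}.
\end{equation}
For a symmetric channel, $\ell_W$ has a symmetric law under $W_0$, so $D(W_0\|W_\pm)=E_W$.

Fix $\eta\in(0,1)$, and let $\cC_\eta$ be the class of symmetric channels with $|\ell_W|\le1/\eta$ and $E_W\ge\eta$. Note that $E_W\le1/\eta$ on this class. The binary symmetric channel with parameter $p\in(0,1/2)$ has $E_W=D(1/2\|p)$, and belongs to $\cC_\eta$ for small $\eta$.

Throughout, $P,Q\in\cC_\eta$. The state of the world $\Theta$ is uniform on $\{-1,+1\}$. Given $\Theta$, the teacher's observations $Y_1,Y_2,\dots$ are i.i.d.\ with law $P_\Theta$. At time $i$ he sends a possibly random function $X_i\in\{-1,+1\}$ of $Y^i$ over the memoryless channel $Q$, and the student receives $Z_i$. There is no feedback, and both agents know $P$ and $Q$.

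For a given teacher, let $e_n$ be the error probability of the student's maximum likelihood guess from $Z^n$. Let $e_n^*$ be its minimum over all teachers. By fixing the teacher's randomness, we see that the minimum is attained by a deterministic teacher.

Let $m_n(W)$ be the least error probability from $n$ direct observations of $\Theta$ through $W$, and let $b_n=m_n(P)\vee m_n(Q)$. No teacher achieves an error below $b_n$. A noncausal teacher achieves $2b_n$ or less, by repeating his best guess from $Y^n$. We therefore define the \emph{price of causality}, for a given teacher and for the best teacher, by
\[
\Pi_n=\log\frac{e_n}{b_n},\qquad \Pi_n^*=\log\frac{e_n^*}{b_n}.
\]

\subsection{Overview of results}

Let $\Emin=E_P\wedge E_Q$, $\Emax=E_P\vee E_Q$, and $\delta=\Emax-\Emin$. With the convention $1/0=\infty$, define
\[
\psi_n=\begin{cases}
n^{1/5}\wedge\delta^{-1/2}&\text{if }E_P\ge E_Q,\\
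n^{1/5}\wedge\delta^{-1/4}&\text{if }E_P<E_Q.
\end{cases}
\]
\begin{itemize}
\item Our main result (Theorems~\ref{thm:lower} and~\ref{thm:upper}) is that
\begin{equation}\label{eq:main}
c\,\psi_n\le\Pi_n^*\le C\,\psi_n\qquad\text{for all }n\ge1\text{ and all }P,Q\in\cC_\eta.
\end{equation}
For binary symmetric channels with $p,q$ in a compact subinterval of $(0,1/2)$, the gap $\delta$ is comparable to $|p-q|$, and $E_P\ge E_Q$ means $p\le q$. This gives the statement in the abstract.
\item If $\delta>0$, a single teacher keeps the price bounded for all $n$. If $\delta=0$, the best growth that a single teacher can guarantee for all $n$ is $n^\gamma$, where $\gamma=(\sqrt{17}-3)/4\approx0.281$ (Theorem~\ref{thm:anytime}).
\end{itemize}

\subsection{Related literature}

\subsubsection{Relaying one bit}

The closest work is that of Ling and Scarlett~\cite{LS21}, whose results give $\Pi_n^*=o(n)$ in our setting. For binary symmetric channels and blocks of length $k$, they prove $e_n\le\big((k+1)^2e^{-k\Emin}\big)^{n/k-1}$, which yields $\Pi_n^*=O(\sqrt{n\log n})$. We know of no better upper bound, and of no earlier lower bound on $\Pi_n^*$ that grows with $n$. We borrow three ideas from their paper: conveying confidence through the number of $+1$'s sent, bounding the error by a sum over pairs of transmitted words, and revealing information to one of the agents at an intermediate time.

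Later papers find the learning rate for all binary-input channels~\cite{LS23}, and study longer messages~\cite{LSmulti} and networks~\cite{WL,LSflow}. Chains with a growing number of agents are treated in~\cite{LShop,Sca}.

\subsubsection{Causal coding}

Our teacher reports the sign of a tracking error when it crosses a threshold. This is the principle of delta modulation, and of the sign-of-innovation codes of Guo and Kostina~\cite{GK}. In our problem the timing of a report is costly, and we control this cost with a form of dyadic chaining. Between reports, the teacher uses a tree code of Schulman~\cite{Sch}.

\subsubsection{Hypothesis testing}

The tilted distribution $W_0$ is classical; see Shannon, Gallager, and Berlekamp~\cite{SGB}. The estimates we need for a single channel are standard ones in the style of Bahadur and Rao~\cite{BR}.

\section{Technical results}
\label{sec:tech}

Fix a teacher. We write $\P_+$, $\P_-$, and $\P_0$ for the law of the whole system when the $Y_i$ are i.i.d.\ from $P_+$, $P_-$, and $P_0$, respectively. Let $\mu_\pm$ be the law of $Z^t$ under $\P_\pm$, where $t$ will be clear from context. Define
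\[
S_t=\sum_{i\le t}\ell_P(Y_i),\qquad
\Lambda_t=\frac12\log\frac{\mu_+(Z^t)}{\mu_-(Z^t)},\qquad
B_t=\sum_z\sqrt{\mu_+(z)\mu_-(z)}.
\]
Thus $S_t$ and $\Lambda_t$ measure the beliefs of the two agents, and $B_t$ is the student's Bhattacharyya coefficient. Both $|S_t|$ and $|\Lambda_t|$ are at most $t/\eta$.

\subsection{Preliminary calculations}

Let $R_d$ be the sum of $d$ independent copies of $\ell_Q$ under $Q_0$, and put $\phi_d(\lambda)=\E e^{-|\lambda+R_d|}$. Appendix~\ref{app:walk} contains the proof of the next lemma.

\begin{lemma}\label{lem:walk}
The following bounds hold for $R_d$, and also for $S_d$ under $\P_0$.
\begin{enumerate}
\item[(a)] $\E e^{\tau R_d}\le e^{C\tau^2d}$ for real $\tau$, and $\P(|R_d|\ge x)\le2e^{-cx^2/d}$ for $x>0$ and $d\ge1$.
\item[(b)] $\E e^{-\tau|\lambda+R_d|}\le C\tau^{-1}(1+d)^{-1/2}$ for real $\lambda$ and $0<\tau\le1$.
\item[(c)] For a constant $A=A(\eta)$, we have $\P(|\lambda+R_d|\le A)\ge cd^{-1/2}e^{-C\lambda^2/d}$ whenever $d\ge1$ and $|\lambda|\le cd$.
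\end{enumerate}
\end{lemma}

In particular, part (a) gives
\begin{equation}\label{eq:chernoff}
\phi_d(\lambda)\le e^{\tau\lambda+C\tau^2d}\qquad\text{for }|\tau|\le1.
\end{equation}

For $x\in\{-1,+1\}^m$, let $Q_x$ be the law of the output when $x$ is sent. Suppose $x$ and $x'$ are at Hamming distance $d$, and $\alpha,\alpha'>0$. Summing out the coordinates where the words agree, and using~\eqref{eq:tilt} on the others, we get
\begin{equation}\label{eq:two}
\sum_z\alpha Q_x(z)\wedge\alpha'Q_{x'}(z)=\sqrt{\alpha\alpha'}\,e^{-dE_Q}\phi_d\Big(\frac12\log\frac\alpha{\alpha'}\Big),
\qquad
\sum_z\sqrt{Q_x(z)Q_{x'}(z)}=e^{-dE_Q}.
\end{equation}
The same holds for $P$. Lemma~\ref{lem:walk} then shows that
\[
m_n(W)\asymp n^{-1/2}e^{-nE_W}\quad\text{for }W\in\{P,Q\},\qquad\text{so}\qquad b_n\asymp n^{-1/2}e^{-n\Emin}.
\]

Both sums in~\eqref{eq:two} are jointly concave in the two distributions, and both are nonincreasing in $d$ by data processing. Hence, if $Q_x$ and $Q_{x'}$ are replaced by any two mixtures of such laws, the sums are at least their values for $d=m$. Given $Z^t$ and $\Theta$, the law of $(Z_{t+1},\dots,Z_n)$ is such a mixture. Therefore, for $0\le t\le n$,
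\begin{equation}\label{eq:cut}
2e_n\ge e^{-(n-t)E_Q}\sum_{z^t}\sqrt{\mu_+\mu_-}\;\phi_{n-t}(\Lambda_t),
\qquad B_n\ge e^{-(n-t)E_Q}B_t.
\end{equation}
By Lemma~\ref{lem:walk}(c), there is $c_0\in(0,1/2]$ such that, for $t\le c_0n$,
\begin{align}
e_n&\ge cn^{-1/2}e^{-(n-t)E_Q}\sum_{z^t}\sqrt{\mu_+\mu_-}\;e^{-C\Lambda_t^2/n}\label{eq:cut1}\\
&\ge cn^{-1/2}e^{-(n-t)E_Q-Ct^2/n}B_t.\label{eq:cut2}
\end{align}

\subsection{The Bhattacharyya coefficient of a causal teacher}

Let $G_t=S_t-\Lambda_t$ be the gap between the two beliefs. By causality and~\eqref{eq:tilt}, we have $\mu_\pm(z)=e^{-tE_P}\E_0[e^{\pm S_t};Z^t=z]$. Multiplying by $e^{\mp\Lambda_t}$ and averaging over the two signs gives, for any function $f$,
\begin{equation}\label{eq:cosh}
\E_0\big[\cosh(G_t)f(Z^t)\big]=e^{tE_P}\sum_z\sqrt{\mu_+(z)\mu_-(z)}\,f(z).
\end{equation}
So a small Bhattacharyya coefficient forces the student to track $S_t$ under $\P_0$. The next two lemmas show that tracking requires information, and that this information makes the coefficient larger. We write $I_0$ for mutual information under $\P_0$.

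\begin{lemma}\label{lem:track}
If $L\ge1$ and $\E_0|G_t|\le L$ for all $t\le m$, then $I_0(X^m;Z^m)\ge cm/L^2-1$.
\end{lemma}

\begin{proof}
Let $k=\lceil KL^2\rceil$, where $K=K(\eta)$ is large. For $1\le i\le m/k$, put $\sigma_i=S_{ik}-S_{(i-1)k}$ and $\hat\sigma_i=\Lambda_{ik}-\Lambda_{(i-1)k}$. With zeros resolved by independent coins, the signs of the $\sigma_i$ are independent fair bits. Since $\E_0|\sigma_i-\hat\sigma_i|\le2L$, Lemma~\ref{lem:walk}(b) and Markov's inequality give
\[
\P_0(\sgn\hat\sigma_i\ne\sgn\sigma_i)\le\P_0(|\sigma_i|\le16L)+\frac18\le\frac{CL}{\sqrt k}+\frac18\le\frac14.
\]
Each $\hat\sigma_i$ is a function of $Z^m$. By data processing, independence, and Fano's inequality,
\[
I_0(X^m;Z^m)\ge\sum_iI_0(\sgn\sigma_i;Z^m)\ge\frac18\lfloor m/k\rfloor.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cost}
Every teacher satisfies $I_0(X^m;Z^m)\le C(\log B_m+m\Emax)$.
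\end{lemma}

\begin{proof}
Let $\nu_+,\nu_-,\nu_0$ be the laws of $X^m$ under $\P_+,\P_-,\P_0$. By data processing, $D(\nu_0\|\nu_\pm)\le mE_P$.

Given laws $\nu,\nu'$ on $\{-1,+1\}^m$, draw $X\sim\nu$ and $X'\sim\nu'$ independently. Given these words, draw $\tilde Z$ with independent coordinates, where $\tilde Z_i\sim Q_{X_i}$ if $X_i=X_i'$, and $\tilde Z_i\sim Q_0$ otherwise. Let $\mu$ be the law of $\tilde Z$, and let $d(X,X')$ be the Hamming distance. Data processing gives
\[
D(\mu\|\mu_+)\le D(\nu\|\nu_+)+\E\log\frac{\P(\tilde Z\mid X)}{Q_X(\tilde Z)}
=D(\nu\|\nu_+)+E_Q\,\E d(X,X')-I(X';\tilde Z\mid X).
\]
Likewise,
\[
D(\mu\|\mu_-)\le D(\nu'\|\nu_-)+E_Q\,\E d(X,X')-I(X;\tilde Z\mid X').
\]
By Jensen's inequality, $-\log B_m\le\frac12D(\mu\|\mu_+)+\frac12D(\mu\|\mu_-)$.

Add the resulting bounds for the three choices $(\nu,\nu')=(\nu_+,\nu_-)$, $(\nu_+,\nu_0)$, and $(\nu_0,\nu_-)$. As in Plotkin's bound, the pairwise distances of three binary words sum to at most $2m$, so the three expected distances do as well. Keep only the information term $J=I(X;\tilde Z\mid X')$ from the last choice. We obtain
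\[
-3\log B_m\le mE_P+2mE_Q-J/2,\qquad\text{so}\qquad J\le6(\log B_m+m\Emax).
\]

It remains to show that $I_0(X^m;Z^m)\le CJ$. Take $k$ copies of $\tilde Z$ that are independent given $(X,X')$. Since $X'$ is independent of $X$, these copies and $X'$ together have mutual information at most $kJ$ with $X$. We use them to simulate the channel $Q$ with input $X$.

Knowing $X_i'$, we can estimate $X_i$ by testing $Q_0$ against $Q_{X_i'}$ on the $i$th coordinates of the copies. The mean of $\ell_Q$ is zero under $Q_0$. Under $Q_\pm$, its absolute value is $E_Q+D(Q_\pm\|Q_0)\ge\eta$. By Hoeffding's inequality, a constant $k=k(\eta)$ makes the error probabilities $\epsilon_\pm$ given $X_i=\pm1$ at most $e^{-2/\eta}/3$. When the estimate is $\pm1$, output a sample from
\[
\frac{(1-\epsilon_\mp)Q_\pm-\epsilon_\pm Q_\mp}{1-\epsilon_+-\epsilon_-},
\]
which is a distribution because $Q_\pm\ge e^{-2/\eta}Q_\mp$. Given $(X,X')$, these outputs are independent and have laws exactly $Q_{X_i}$. Hence $I_0(X^m;Z^m)\le kJ$.
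\end{proof}

\begin{theorem}\label{thm:bhat}
For every teacher and every $m\ge0$, we have $B_m\ge\exp(-m\Emax+cm^{1/3}-1)$.
\end{theorem}

\begin{proof}
Let $L=1+\log B_m+m\Emax$. For $t\le m$, equations~\eqref{eq:cosh} and~\eqref{eq:cut} give $\E_0\cosh G_t=e^{tE_P}B_t\le e^{L-1}$. Thus $L\ge1$, and $\E_0|G_t|\le L$ by Jensen's inequality. Lemmas~\ref{lem:track} and~\ref{lem:cost} yield $cm/L^2-1\le CL$, so $L\ge cm^{1/3}$.
\end{proof}

\section{Arbitrary teaching}
\label{sec:lower}

We now pass from the Bhattacharyya coefficient to the error probability. When $\psi_n$ is bounded, the following lemma suffices; its proof is in Appendix~\ref{app:const}.

\begin{lemma}\label{lem:const}
For all $n\ge1$, we have $\Pi_n^*\ge c$.
\end{lemma}

\begin{theorem}\label{thm:lower}
For all $P,Q\in\cC_\eta$ and $n\ge1$, we have $\Pi_n^*\ge c\psi_n$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:const}, it is enough to prove $\Pi_n^*\ge c\psi_n-C$. Theorem~\ref{thm:bhat} and~\eqref{eq:cut2} show that, for $0\le m\le c_0n$,
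\begin{equation}\label{eq:window}
e_n^*\ge cn^{-1/2}\exp\Big(-nE_Q-m(\Emax-E_Q)+cm^{1/3}-\frac{Cm^2}n\Big).
\end{equation}

First suppose $E_P\ge E_Q$. Take $m=\lfloor\epsilon\psi_n^3\rfloor$ with $\epsilon\le c_0$. Then $\delta m\le\epsilon\psi_n$ and $m^2/n\le\epsilon^2\psi_n$, so
\[
\Pi_n^*\ge(c\epsilon^{1/3}-\epsilon-C\epsilon^2)\psi_n-C.
\]
A small constant $\epsilon$ finishes this case.

Now suppose $E_P<E_Q$. Apply~\eqref{eq:window} with horizon $T\ge1$ and $m=\lfloor\epsilon T^{3/5}\rfloor$, for a small constant $\epsilon$. After absorbing the factor $T^{-1/2}$, we get
\[
e_T^*\ge c\exp(-TE_Q+cT^{1/5}).
\]
Take an optimal deterministic teacher for horizon $n\ge T$, put $t=n-T$, and reveal $Y^t$ to the student. For each value of $Y^t$, what remains is a teaching problem with horizon $T$. If $|S_t|\le A$, then by~\eqref{eq:tilt} the probability of this value under either hypothesis is at least $e^{-A-tE_P}$ times its probability under $\P_0$. Hence
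\[
e_n^*\ge e^{-A-tE_P}\,\P_0(|S_t|\le A)\,e_T^*
\ge cn^{-1/2}\exp(-nE_P-\delta T+cT^{1/5}).
\]
Choose $T=\lceil\epsilon'\psi_n^5\rceil$ with $0<\epsilon'\le1$. Then $T\le n$ and $\delta T\le\epsilon'\psi_n+C$. Thus $\Pi_n^*\ge(c(\epsilon')^{1/5}-\epsilon')\psi_n-C$, and a small constant $\epsilon'$ completes the proof.
\end{proof}

\section{Threshold teaching}
\label{sec:upper}

\subsection{The strategy}

Divide time into slots $0,1,2,\dots$ of lengths $h_0\le h_1\le\cdots$. The lengths are powers of two such that
\begin{equation}\label{eq:regular}
h_0\ge h_*,\qquad\text{and}\qquad h_j\le2h_i\ \text{ whenever }\ i\le j\le i+h_j,
\end{equation}
where $h_*=h_*(\eta)$ is a large constant. Equal lengths suffice for~\eqref{eq:main}; growing lengths are needed in Section~\ref{sec:anytime}. Slot $j$ consists of the times in $(T_j,T_{j+1}]$, where $T_j=h_0+\dots+h_{j-1}$. For $j\ge1$, define
\[
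g_j=E_Qh_j,\qquad r_j=\frac{\gcd(j,h_j)}{h_j},\qquad
a_j=\frac{5-r_j^{1/4}}4\,g_j,\qquad \xi_j=S_{T_j}-S_{T_{j-1}}.
\]
The threshold $a_j$ lies in $[g_j,5g_j/4]$. It is lower when $j$ is divisible by a larger power of two.

\medskip\noindent
\textbf{Decisions:} Let $V_0=0$. At the start of slot $j\ge1$, the teacher computes
\[
U_j=\begin{cases}\sgn(V_{j-1}+\xi_j)&\text{if }|V_{j-1}+\xi_j|>a_j,\\0&\text{otherwise,}\end{cases}
\qquad V_j=V_{j-1}+\xi_j-g_jU_j.
\]
We call $j$ a \emph{move} if $U_j\ne0$. The variable $V_j$ is the evidence that has not yet been passed on:
\begin{equation}\label{eq:V}
V_j=S_{T_j}-\sum_{i\le j}g_iU_i,\qquad
V_j\le a_j\ \text{ if }U_j\ne1,\qquad V_j\ge-a_j\ \text{ if }U_j\ne-1.
\end{equation}

\medskip\noindent
\textbf{Transmissions:} We use the existence of tree codes~\cite{Sch} in the following form. There are an absolute constant $K_0$ and a labeling of the nonempty words over $\{-1,0,1\}$ by $\{1,\dots,K_0\}$ with this property: if two words of length $j$ have a longest common prefix of length $i<j$, then their prefixes of length $l$ have different labels for at least half of the indices $l\in(i,j]$. (The alphabet size does not depend on the depth, so the infinite labeling follows from the finite ones by K\H{o}nig's lemma.)

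The teacher sends $+1$'s in slot $0$. In slot $j\ge1$, if $U_j\neq0$, he repeats $U_j$. If $U_j=0$, he sends the nonconstant row of the Sylvester--Hadamard matrix of order $h_j$ indexed by the label of $U^j$. These rows have equally many $+1$'s and $-1$'s, and any two are at distance $h_j/2$.

In one regime we add a small bias. For an integer $M$, call the slots $M,2M,\dots$ \emph{marked}. Let $\sigma_j=1$ if $U_1+\dots+U_j\ge0$, and $\sigma_j=-1$ otherwise. In a marked slot with $U_j=0$, the teacher changes the first entry of the row that equals $-\sigma_j$ into $\sigma_j$. Unless $M$ is specified, no slot is marked.

\medskip
The thresholds make a move unlikely under $\P_0$ when $r_j$ is small. To state this precisely, let $\pi(u)=\P_0(U^j=u)$ for a word $u$ of length $j$. For $v=(v_{s+1},\dots,v_t)\in\{-1,0,1\}^{t-s}$, let $k(v)$ be the number of nonzero entries, and let
\[
\Gamma(v)=\prod_{j:\,v_j\ne0}C_0r_j^4.
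\]
We prove the following lemma in Appendix~\ref{app:moves}.

\begin{lemma}\label{lem:moves}
There are constants $C_0,C_1\ge1$, independent of $h_*$, such that for all $0\le s\le t$:
\begin{enumerate}
\item[(a)] If $w$ has length $s$ and is empty or ends in $0$, then $\pi(wv)\le h_t^4\,\pi(w)\Gamma(v)$.
\item[(b)] $\displaystyle\sum_ve^{(3+E_Q)k(v)}\sqrt{\Gamma(v)}\le h_t^C\exp\Big(C_1\sum_{s<j\le t}\frac1{h_j}\Big)$.
\end{enumerate}
\end{lemma}

\subsection{A general bound on the error}

Every teacher satisfies $\Pi_n\le Cn$. This will cover $n<h_0$ in each application, so assume $n\ge h_0$. Let $N$ be the largest index with $T_{N+1}\le n$, and let $H=h_{N+1}$.

Consider an ordered pair $u,u'\in\{-1,0,1\}^N$ with $\pi(u),\pi(u')>0$. We regard these as the teacher's decisions under $\Theta=+1$ and $\Theta=-1$. Define three indices, each equal to $0$ if no index qualifies:
\begin{itemize}
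\item $t$ is the last index with $u_t\ne1$;
\item $t'$ is the last index with $u'_{t'}\ne-1$;
\item $s$ is the position of the last zero in the longest common prefix of $u$ and $u'$.
\end{itemize}
Then $s\le t\wedge t'$, and we can write
\[
u=(w,v,1,\dots,1),\qquad u'=(w,v',-1,\dots,-1),
\]
where $w$, $wv$, and $wv'$ have lengths $s$, $t$, and $t'$. Put $k=k(v)+k(v')$.

Let $d$ be the distance between the two words transmitted in slots $1,\dots,N$. A slot in which exactly one of $u_j,u'_j$ is zero contributes $h_j/2$ to $d$ if it is unmarked, and $h_j/2\pm1$ if it is marked. Let $\kappa$ be the sum of these corrections $\pm1$. Finally, put
\[
\lambda=\sum_{j\le s}g_jw_j+\lambda_0,\qquad
2\lambda_0=-E_P(T_t-T_{t'})+\log\frac{\Gamma(v)}{\Gamma(v')}+\sum_{s<j\le t}g_jv_j+\sum_{s<j\le t'}g_jv'_j.
\]
The term $\lambda_0$ does not depend on $w$. Using $1/H\le r_j\le1$ and~\eqref{eq:V}, we have
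\begin{equation}\label{eq:lambda}
\Big|\lambda_0+\frac{E_P}2(T_t-T_{t'})\Big|\le CHk,\qquad\text{and}\qquad
|\lambda-\lambda_0-S_{T_s}|\le CH\ \text{ on }\{U^s=w\}.
\end{equation}
Define
\[
\Psi(s,t,t')=\max_{v,v'}\ e^{-(1+E_Q)k}\sum_w\pi(w)\,e^{-E_Q\kappa}\phi_d(\lambda),
\]
where only triples $(w,v,v')$ coming from a pair with indices $(s,t,t')$ are included, and $\Psi=0$ if there are none. Also define
\[
F(t)=E_PT_t+E_Q(n-T_t)-n\Emin=
\begin{cases}\delta T_t&\text{if }E_P\ge E_Q,\\\delta(n-T_t)&\text{if }E_P<E_Q.\end{cases}
\]

\begin{proposition}\label{prop:master}
The threshold teacher satisfies
\begin{equation}\label{eq:master}
e_n\le e^{-n\Emin+CH}\sum_{t,t'=0}^N\ \sum_{s=0}^{t\wedge t'}\Psi(s,t,t')
\exp\Big(-\frac{F(t)+F(t')}2-\frac{t\wedge t'-s}2+\sum_{t\wedge t'<j\le t\vee t'}\frac{C_1}{h_j}\Big).
\end{equation}
If no slot is marked and $0\le\tau\le c/H$, then
\begin{equation}\label{eq:psi}
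\Psi(s,t,t')\le C\exp\Big(C\tau^2n-\frac{\tau E_P}2|T_t-T_{t'}|\Big).
\end{equation}
\end{proposition}

\begin{proof}
For a pair $(u,u')$, set
\[
\alpha=\pi(w)\Gamma(v)\exp\Big(-E_PT_t+\sum_{j\le t}g_ju_j\Big),\qquad
\alpha'=\pi(w)\Gamma(v')\exp\Big(-E_PT_{t'}-\sum_{j\le t'}g_ju'_j\Big),
\]
so that $\lambda=\frac12\log(\alpha/\alpha')$. By~\eqref{eq:V} and Lemma~\ref{lem:moves}(a),
\[
\P_+(U^N=u)\le\P_+(U^t=wv)=\E_0\big[e^{S_{T_t}-E_PT_t};U^t=wv\big]\le e^{CH}\alpha.
\]
Similarly, $\P_-(U^N=u')\le e^{CH}\alpha'$. The student may restrict attention to slots $1,\dots,N$. The minimum of two sums of nonnegative terms is at most the sum of the pairwise minima, so~\eqref{eq:two} gives
\begin{equation}\label{eq:union}
e_n\le e^{CH}\sum_{u,u'}\sqrt{\alpha\alpha'}\,e^{-dE_Q}\phi_d(\lambda).
\end{equation}

We next bound $d$ from below. The slots with $(u_j,u'_j)\ne(0,0)$ contribute $\frac12\sum_jh_j|u_j-u'_j|+\kappa$. Now consider the slots in $(s,t\wedge t']$. Those inside the common prefix are all moves, and the two labels differ in at least half of the others. At most $k$ slots in this interval contain a move of $u$ or $u'$. Hence at least $\frac12(t\wedge t'-s)-k$ slots have $u_j=u'_j=0$ and different labels. Each of these contributes at least $h_j/2-2\ge2/E_Q$, since $h_*$ is large. Therefore
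\[
dE_Q\ge\frac12\sum_{j\le N}g_j(u_j-u'_j)+E_Q\kappa+(t\wedge t'-s)-2k.
\]

When this bound is substituted into $\sqrt{\alpha\alpha'}e^{-dE_Q}$, the terms $g_ju_j$ with $j\le t$ and $g_ju'_j$ with $j\le t'$ cancel. The remaining terms have $u_j=1$ or $u'_j=-1$, respectively. Also $\sum_{t<j\le N}g_j\ge E_Q(n-T_t-2H)$, and likewise for $t'$. Thus
\[
\sqrt{\alpha\alpha'}\,e^{-dE_Q}\le\pi(w)\sqrt{\Gamma(v)\Gamma(v')}
\exp\Big(-n\Emin+CH-\frac{F(t)+F(t')}2-(t\wedge t'-s)+2k-E_Q\kappa\Big).
\]
Insert this into~\eqref{eq:union}. Sum over $w$ using the definition of $\Psi$, and then over $v$ and $v'$ using Lemma~\ref{lem:moves}(b). Each slot in $(s,t\wedge t']$ adds $2C_1/h_j\le1/2$ to the exponent, provided $h_*\ge4C_1$. This proves~\eqref{eq:master}.

For~\eqref{eq:psi}, note that $\kappa=0$. If $t\ge t'$, then~\eqref{eq:chernoff} and~\eqref{eq:lambda} give
\[
\sum_w\pi(w)\phi_d(\lambda)\le\exp\Big(C\tau^2n-\frac{\tau E_P}2(T_t-T_{t'})+C\tau H(k+1)\Big)\,\E_0e^{\tau S_{T_s}}.
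\]
Here $C\tau H\le1$ by the restriction on $\tau$, and the expectation is at most $e^{C\tau^2n}$. If $t<t'$, use $-\tau$ instead.
\end{proof}

\subsection{Choosing the parameters}

\begin{theorem}\label{thm:upper}
For all $P,Q\in\cC_\eta$ and $n\ge1$, we have $\Pi_n^*\le C\psi_n$. More precisely, there are deterministic teachers with the following guarantees.
\begin{enumerate}
\item[(a)] For each $n$, some teacher has $\Pi_n\le Cn^{1/5}$.
\item[(b)] If $E_P>E_Q$, some teacher has $\Pi_n\le C\delta^{-1/2}$ for all $n$.
\item[(c)] If $E_P<E_Q$, some teacher has $\Pi_n\le C\delta^{-1/4}$ for all $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $K=K(\eta)$ be large. All slots have the same length $h$, which is the least power of two above $Kn^{1/5}$, $K\delta^{-1/2}$, or $K\delta^{-1/4}$ in the three parts. Since $\delta\le1/\eta$, taking $K$ large makes $h$ larger than any given constant. We must show that $e_n\le n^{-1/2}e^{-n\Emin+Ch}$. We have $T_j=jh$ and $1+N\ge n/(2h)$, so
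\begin{equation}\label{eq:split}
\frac1{1+N-x}\le\frac{1+x}{1+N}\le\frac{2h(1+x)}n\qquad\text{for }0\le x\le N.
\end{equation}

(a) Use~\eqref{eq:psi} with $\tau=2C_1/(E_Ph^2)$. Its linear term cancels the term $C_1|t-t'|/h$ in~\eqref{eq:master}, and $\tau^2n\le Ch$. The sum in~\eqref{eq:master} is therefore at most $n^3e^{Ch}$. Since $n\le h^5$, powers of $n$ are absorbed into $e^{Ch}$.

(b) The two words differ throughout each slot after $t\vee t'$, so $d\ge N-t\vee t'$. Lemma~\ref{lem:walk}(b) and~\eqref{eq:split} give $\Psi\le C\sqrt{h(1+t+t')/n}$. Also $F(t)=\delta ht\ge K^2t/h$. If $K^2\ge2C_1+2$, the sum in~\eqref{eq:master} is at most
\[
C\sqrt{h/n}\sum_{t,t'\ge0}\sqrt{1+t+t'}\,e^{-(t+t')/h}\le Ch^Cn^{-1/2}.
\]

(c) Here we use the bias. Take
\[
M=\lfloor E_Qh/C_1\rfloor\asymp h,\qquad \tau=\frac{4E_Q}{E_PMh}\asymp h^{-2},
\]
where the implied constants do not depend on $K$. We claim that every pair satisfies
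\begin{equation}\label{eq:bias}
E_Q\kappa+\tau|\lambda|\ge\frac{E_Q|t-t'|}M-(1+E_Q)k-E_Q.
\end{equation}
Corrections occur only in $(s,t\vee t']$, and each correction in $(s,t\wedge t']$ requires a move of $v$ or $v'$. The number of marked slots in $(t\wedge t',t\vee t']$ is within $1$ of $|t-t'|/M$. We distinguish two cases.

Suppose $\sgn(t-t')\sum_jw_j>k$. If $t>t'$, then $u_1+\dots+u_j>0$ and $u'_j=-1$ for all $j\in(t',t]$. Every marked slot in this interval with $u_j=0$ therefore has correction $+1$. The case $t<t'$ is symmetric. Hence $\kappa\ge|t-t'|/M-1-k$, which implies~\eqref{eq:bias}.

Otherwise, the definition of $\lambda$ and~\eqref{eq:lambda} give $|\lambda|\ge\frac12E_Ph|t-t'|-Chk$. For large $h$, this yields $\tau|\lambda|\ge2E_Q|t-t'|/M-k$. Together with $\kappa\ge-|t-t'|/M-1-k$, we again obtain~\eqref{eq:bias}.

Since $d\le h(N-s)$, inequality~\eqref{eq:chernoff} gives $\phi_d(\lambda)\le\exp(-2\tau|\lambda|+C(N-s)/h^3)$. We use one factor $e^{-\tau|\lambda|}$ in~\eqref{eq:bias}. For the other, \eqref{eq:lambda} and Lemma~\ref{lem:walk}(b) give
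\[
\sum_w\pi(w)e^{-\tau|\lambda|}\le C\,\E_0e^{-\tau|\lambda_0+S_{sh}|}\le Ch^2(1+s)^{-1/2}.
\]
As $E_Q/M\ge C_1/h$, we conclude that
\[
\Psi(s,t,t')\le Ch^2(1+s)^{-1/2}\exp\Big(\frac{C(N-s)}{h^3}-\frac{C_1|t-t'|}h\Big).
\]
Moreover, $F(t\wedge t')\ge\delta h(N-t\wedge t')\ge K^4(N-t\wedge t')/h^3$. For large $K$, each summand in~\eqref{eq:master} is thus at most $Ch^2(1+s)^{-1/2}e^{-(N-s)/h^3}$. For a given $x=N-s$, there are $(1+x)^2$ choices of $(t,t')$. By~\eqref{eq:split}, the sum is at most
\[
Ch^{5/2}n^{-1/2}\sum_{x\ge0}(1+x)^{5/2}e^{-x/h^3}\le Ch^Cn^{-1/2}.\qedhere
\]
\end{proof}

\begin{remark}
When $\delta=0$, Theorem~\ref{thm:bhat} shows that every teacher has $B_n\ge\exp(-nE_P+cn^{1/3}-1)$. The usual estimate $e_n\le B_n$ therefore cannot prove part (a) for any strategy. The improvement comes from keeping the factor $\phi_d(\lambda)$ in~\eqref{eq:union}, which discounts pairs whose probabilities are very different.
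\end{remark}

\section{Teaching without a deadline}
\label{sec:anytime}

The teachers in Theorem~\ref{thm:upper}(b) and (c) do not use $n$, but the teacher in part (a) does. When the two channels have the same exponent, this dependence cannot be removed. Let $\gamma=(\sqrt{17}-3)/4$ be the positive root of
\begin{equation}\label{eq:gamma}
2\gamma^2+3\gamma=1.
\end{equation}

\begin{theorem}\label{thm:anytime}
Let $P,Q\in\cC_\eta$ with $E_P=E_Q$. Every teacher satisfies $\limsup_{n\to\infty}\Pi_n/n^\gamma\ge c$. Some deterministic teacher satisfies $\Pi_n\le Cn^\gamma$ for all $n\ge1$.
\end{theorem}

\begin{proof}
For the lower bound, suppose $\Pi_n\le\epsilon n^\gamma$ for all large $n$. Let $t\le m$, and let $K=K(\eta)\ge1/c_0$ be a large integer. Combining~\eqref{eq:cut1} at horizon $Km$ with~\eqref{eq:cosh} and Jensen's inequality, we find
\[
\Pi_{Km}+C\ge\E_0|G_t|-\frac C{Km}\E_0\Lambda_t^2.
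\]
Since $|G_t|\le2m/\eta$, we have $\Lambda_t^2\le2S_t^2+4m|G_t|/\eta$. Also $\E_0S_t^2\le m/\eta^2$. For large $K$, the subtracted term is therefore at most $C+\frac12\E_0|G_t|$. Hence, for all large $m$,
\[
\max_{t\le m}\E_0|G_t|\le2\Pi_{Km}+C\le C\epsilon m^\gamma.
\]
Lemmas~\ref{lem:track} and~\ref{lem:cost} now give $\log B_m+mE_Q\ge c\epsilon^{-2}m^{1-2\gamma}-C$. Apply~\eqref{eq:cut2} at the later horizon $n=\lceil m^{1+2\gamma}\rceil$ to get
\[
\Pi_n\ge(c\epsilon^{-2}-C)m^{1-2\gamma}-C.
\]
By~\eqref{eq:gamma}, we have $n^\gamma/m^{1-2\gamma}\to1$. For a small constant $\epsilon=\epsilon(\eta)$, this contradicts our assumption.

For the upper bound, put $\beta=\gamma/(1-\gamma)<1/2$. Let $h_j$ be the largest power of two not exceeding $(j+j_0)^\beta$, where $j_0=j_0(\eta)$ is large, and mark no slots. If $j\le i+h_j$, then $i+j_0\ge(j+j_0)/2$, so~\eqref{eq:regular} holds. For $j\ge1$ we have $T_j\asymp j^{1+\beta}$ and $h_{j-1}\asymp h_j\asymp T_j^\gamma$. Consequently $H\le Cn^\gamma$, and with $\Delta=|T_t-T_{t'}|$,
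\[
\sum_{t\wedge t'<j\le t\vee t'}\frac1{h_j}\le C\int_{T_{t\wedge t'}}^{T_{t\vee t'}}x^{-2\gamma}\,dx\le C\Delta^{1-2\gamma}.
\]
Take $\tau=n^{-(1-\gamma)/2}$, so that $\tau^2n=n^\gamma$. Since $\gamma<1/3$, this choice is allowed in~\eqref{eq:psi} once $n$ exceeds a constant. Smaller $n$ are covered by $\Pi_n\le Cn$. Finally,
\[
\sup_{\Delta\ge0}\big(C\Delta^{1-2\gamma}-c\tau\Delta\big)\le C\tau^{-(1-2\gamma)/(2\gamma)}=Cn^\gamma,
\]
because $(1-\gamma)(1-2\gamma)=4\gamma^2$ by~\eqref{eq:gamma}. Each of the at most $n^3$ summands in~\eqref{eq:master} is therefore at most $e^{Cn^\gamma}$, and the claim follows.
\end{proof}

\section{Discussion and open problems}
\label{sec:end}

We have determined the price of causality up to constant factors. The two channels play the same role in the learning rate, but not in the price. For a small gap $\delta$ and large $n$, the price is of order $\delta^{-1/2}$ when the student has the worse channel, and only $\delta^{-1/4}$ when the teacher does.

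Our constants do not match. In particular, we do not know whether $\Pi_n^*/n^{1/5}$ converges when $p=q$. We have also made no attempt to give the student an efficient decoder.

Some restriction on the channels is necessary. Suppose both are erasure channels with erasure probability $\epsilon$. The teacher can repeat $\Theta$ once he has seen it, and the student can output her last unerased symbol. This gives $e_n\le(n+1)\epsilon^n$, whereas $b_n=\epsilon^n/2$, so the price is at most logarithmic. It would be interesting to find the corresponding second term for asymmetric channels, where the learning rate itself can fall below both single-channel rates~\cite{LS21,LS23}, and for chains of several teachers.

\appendix

\section{Proof of Lemma~\ref{lem:walk}}
\label{app:walk}

An increment $\ell$ of either walk is symmetric and bounded by $1/\eta$, so (a) is Hoeffding's bound. By~\eqref{eq:tilt}, we have $e^\eta-1\le\E\cosh\ell-1\le C\,\E\ell^2$. The variance of $\ell$ thus lies in $[c,C]$. The Berry--Esseen theorem gives $\P(x\le R_d\le x+1)\le C(1+d)^{-1/2}$ for every $x$, and summing over unit intervals proves (b).

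For (c), let $f(s)=\log\E e^{s\ell}\ge0$. For $|s|\le1$, the tilted density $e^{s\ell-f(s)}$ lies between $e^{-2/\eta}$ and $e^{2/\eta}$, so the tilted variance $f''(s)$ lies in $[c,C]$. Since $f'(0)=0$, for $|\lambda|\le cd$ there is $s$ with $df'(s)=-\lambda$ and $|s|\le1\wedge(C|\lambda|/d)$.

Under the tilted law, $\lambda+R_d$ is centered. For $0<A'\le\sqrt d$, the Berry--Esseen theorem shows that $|\lambda+R_d|\le A'$ has tilted probability at least $(cA'-C)/\sqrt d$. Fix $A'$ with $cA'-C\ge1$. If $\sqrt d<A'$, then $|\lambda+R_d|\le2A'^2/\eta$ always. Hence, with $A=A'\vee(2A'^2/\eta)$, the event $|\lambda+R_d|\le A$ has tilted probability at least $d^{-1/2}$ for every $d\ge1$. On this event, the density of the original law with respect to the tilted law is
\[
e^{-sR_d+df(s)}\ge e^{s\lambda-A}\ge e^{-C\lambda^2/d-A}.
\]
This proves (c).

\section{Proof of Lemma~\ref{lem:const}}
\label{app:const}

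For a deterministic teacher and a horizon $T$, let
\[
\rho(\lambda)=\sum_{z^T}e^\lambda\mu_+(z^T)\wedge e^{-\lambda}\mu_-(z^T).
\]
Define $\rho_W(\lambda)$ in the same way for $T$ direct observations through $W$. Then $\rho_W(\lambda)\le e^{-|\lambda|}\wedge e^{-\eta T}$. With $\omega=e^{-2T/\eta}$, we claim that
\begin{equation}\label{eq:excess}
\rho(\lambda)\ge(1-\omega)\rho_W(\lambda)+\omega e^{-|\lambda|}\qquad\text{for }W\in\{P,Q\}.
\end{equation}

For $W=P$, note that $Q_x\ge\omega Q_+^{\otimes T}$ for every word $x$. Thus $\mu_\pm=\omega Q_+^{\otimes T}+(1-\omega)\mu'_\pm$, where $\mu'_\pm$ are the images of $P_\pm^{\otimes T}$ under a common kernel. Concavity and data processing give~\eqref{eq:excess}. For $W=Q$, note that $P_\pm^{\otimes T}\ge\omega P_+^{\otimes T}$. Thus $\mu_\pm=\omega\mu_+ +(1-\omega)\mu'_\pm$, where now $\mu'_\pm$ are mixtures of the laws $Q_x$. The discussion preceding~\eqref{eq:cut} gives~\eqref{eq:excess}.

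Fix an integer $n_0=n_0(\eta)$ with $e^{-\eta n_0}\le e^{-A}/2$. If $n\le n_0$, then~\eqref{eq:excess} with $T=n$ and $\lambda=0$ gives $e_n-m_n(W)\ge c$ for both channels, and we are done.

If $n>n_0$, take $T=n_0$. By~\eqref{eq:excess}, the difference $\rho-\rho_W$ is nonnegative everywhere and at least $c$ on $[-A,A]$. We also have
\[
2e_n\ge e^{-(n-T)E_Q}\,\E\rho(R_{n-T}),\qquad
2e_n\ge e^{-(n-T)E_P}\,\E_0\tilde\rho(S_{n-T}).
\]
The first inequality is~\eqref{eq:cut}. The second follows by revealing $Y^{n-T}$ to the student; here $\tilde\rho$ is the function $\rho$ for the teacher's last $T$ steps given $Y^{n-T}$. Replacing $\rho$ by $\rho_Q$ and $\tilde\rho$ by $\rho_P$ turns the right-hand sides into $2m_n(Q)$ and $2m_n(P)$. By Lemma~\ref{lem:walk}(c),
\[
e_n-m_n(W)\ge cn^{-1/2}e^{-nE_W}\ge c\,m_n(W)
\]
for both channels. Hence $e_n^*\ge(1+c)b_n$.

\section{Proof of Lemma~\ref{lem:moves}}
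\label{app:moves}

\textbf{Part (a).} Condition on any value of $Y^{T_s}$ for which $U^s=w$. Under $\P_0$, the increments $\xi_j$ with $j>s$ are independent of each other and of this value. We show that the event $U^t=wv$ forces unlikely increments on disjoint sets of slots.

Suppose $U^t=wv$. A \emph{run} is a maximal interval of moves in $(s,t]$. Just before a run $I=[j,l]$, we have $|V_{j-1}|\le5g_j/4$; this uses the assumption on $w$ if $j=s+1$. At each move $i$, we have $|V_i|\le|V_{i-1}|+|\xi_i|-g_i$. Hence
\begin{equation}\label{eq:run}
\sum_{i\in I}|\xi_i|\ge|V_l|+\sum_{i\in I}g_i-\frac54g_j.
\end{equation}
Call $I$ \emph{heavy} if $\sum_{i\in I}|\xi_i|\ge\frac14\sum_{i\in I}g_i$, and \emph{light} otherwise. Since $g_i$ is nondecreasing, \eqref{eq:run} shows that every run of length at least two is heavy. It also shows that a light run $\{j\}$ has $|V_j|\le g_j/2$.

There are at most $2^{k(v)}$ ways to classify the runs as heavy or light. Fix one of them. By a union bound over the signs of the $\xi_i$ and Lemma~\ref{lem:walk}(a), the inequality defining a heavy run $I$ has probability at most
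\begin{equation}\label{eq:heavy}
\prod_{i\in I}4e^{-ch_i}\le\prod_{i\in I}Ch_i^{-8}\le\prod_{i\in I}Cr_i^4\,h_i^{-4}.
\end{equation}
This supplies a factor $Cr_i^4$ for every move in a heavy run, with a factor $h_i^{-4}$ to spare.

It remains to supply a factor $Cr_j^4$ for each light run $\{j\}$. Nothing is needed if $r_j=1$. For the first move after $s$, we use $1\le h_t^4r_j^4$, which accounts for the prefactor in the lemma. Otherwise, let $i>s$ be the preceding move and put $j^*=j-r_jh_j$. There are three cases.
\begin{enumerate}
\item Suppose $i\ge j^*$ and $i$ belongs to a heavy run. Then $h_j\le2h_i$ by~\eqref{eq:regular}, so the spare factor in~\eqref{eq:heavy} satisfies $h_i^{-4}\le16r_j^4$. Each spare factor is used at most once.
\item Suppose $i\ge j^*$ and $\{i\}$ is light. Then $|V_i|\le g_i/2\le a_j-g_j/2$.
\item Suppose $i<j^*$. Then $U_{j^*}=0$. Since $r_j<1$, the index $j^*$ is divisible by $2\gcd(j,h_j)$, so $r_{j^*}\ge2r_j$. Therefore $|V_{j^*}|\le a_{j^*}\le a_j-cg_jr_j^{1/4}$.
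\end{enumerate}
In the last two cases, the interval $J=(i\vee j^*,j]$ contains no move other than $j$. The move at $j$ then forces
\[
\Big|\sum_{l\in J}\xi_l\Big|\ge cg_jr_j^{1/4}.
\]
This sum involves at most $r_jh_j^2$ observations. By Lemma~\ref{lem:walk}(a), the inequality has probability at most $2\exp(-cr_j^{-1/2})\le Cr_j^4$.

The intervals $J$ and the heavy runs are pairwise disjoint, and they are determined by $v$ and the classification. The corresponding events are therefore independent. Multiplying their probabilities and summing over the classifications proves (a).

\medskip\noindent
\textbf{Part (b).} The sum equals
\[
\prod_{s<j\le t}\big(1+2e^{3+E_Q}\sqrt{C_0}\,r_j^2\big)\le\exp\Big(C\sum_{s<j\le t}r_j^2\Big).
\]
Let $h$ be a power of two. Among any $h$ consecutive integers $j$, the ratio $\gcd(j,h)/h$ equals $1$ once, and equals $2^{-l}$ exactly $2^{l-1}$ times for $1\le l\le\log_2h$. The squares of these ratios sum to at most $3/2$. Hence an interval of $m$ slots of common length $h$ contributes at most $2(1+m/h)$ to $\sum_jr_j^2$. The range $(s,t]$ splits into at most $\log_2h_t$ such intervals, so
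\[
\sum_{s<j\le t}r_j^2\le2\log_2h_t+2\sum_{s<j\le t}\frac1{h_j}.
\]
This proves (b).

\end{document}
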